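\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eee}{\boldsymbol{e}}
\newcommand{\hhh}{\boldsymbol{h}}
\newcommand{\uuu}{\boldsymbol{u}}
\newcommand{\vvv}{\boldsymbol{v}}
\newcommand{\www}{\boldsymbol{w}}
\newcommand{\xxx}{\boldsymbol{x}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A Short Proof of the Redundancy Bound\\ for PIR Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Rao and Vardy showed that a binary linear $3$-server PIR code of dimension
$s$ and redundancy $r$ satisfies $r(r-1) \ge 2s$, whether or not its encoder
is systematic. We prove this theorem in a few lines, by applying the generator
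matrix to a product of two dual codewords. No reduction to systematic form
and no auxiliary lemmas are needed. We also show by example that the
inequality fails over every field of characteristic other than $2$.
\end{abstract}

\bigskip

\noindent
For $\uuu,\vvv \in \F_2^n$, write $\uuu\vvv$ for the vector whose $j$-th
entry is $u_jv_j$. This product is bilinear and commutative. If $\uuu$ and
$\vvv$ are the indicator vectors of two subsets of $[n] = \{1,2,\ldots,n\}$,
then $\uuu\vvv$ is the indicator vector of their intersection. In particular,
$\uuu\uuu = \uuu$. All vectors are columns, and $\eee_1,\eee_2,\ldots,\eee_s$
is the standard basis of $\F_2^s$.

The codes we study were introduced by Fazeli, Vardy, and Yaakobi~\cite{FVY}
in order to save storage in private information retrieval (PIR); see
also~\cite{VY}.

\begin{definition}
A matrix $G \in \F_2^{s \times n}$ has \textbf{property $\cP_k$} if each
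$\eee_i$ has $k$ pairwise disjoint \textbf{recovery sets}, meaning sets
$R \subseteq [n]$ such that the columns of $G$ indexed by $R$ sum to $\eee_i$.
A \textbf{$k$-server PIR code} is a binary linear code that has a generator
matrix with this property.
\end{definition}

For fixed $k$, redundancy $O(\sqrt{s})$ is achievable~\cite{FVY}. Lower bounds
of the same order for $k \ge 3$ were found independently by Rao and
Vardy~\cite{RV} and by Wootters~\cite{W}; see also their joint
paper~\cite{KVW}. Rao and Vardy allow an arbitrary binary generator matrix.
They change basis to make it systematic, split each of three recovery sets
into an information part and a parity part, and combine the parts through a
three-term identity for products in $\F_2^s$. Shorter arguments are known if
the matrix with property $\cP_3$ is itself systematic. In that case, Vajha,
Ramkumar, and Kumar~\cite[Theorem 6.1]{VRK} need just one product in $\F_2^s$.
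Wootters, who also assumes a systematic encoder but allows any field, works
with two dual codewords whose supports meet in a single position
(see~\cite{LW} for a discussion and an extension).

The idea of multiplying two dual codewords is thus due to Wootters, and the
count of pairwise products is as in~\cite{RV}. The view of recovery sets as
disjoint vectors in a coset of the dual code already appears in~\cite{FVY}.
The step we add, which to our knowledge is new, is to apply $G$ to the product.
The two supports may then meet in an entire recovery set, so that the form of
$G$ no longer matters. The same step annihilates the squares, and this gives
the exact bound.

\begin{theorem}[Rao and Vardy]
\label{main}
Every $3$-server PIR code of dimension $s$ and length $n = s+r$ satisfies
$r(r-1) \ge 2s$.
\end{theorem}

\begin{proof}
Let $G$ be a generator matrix with property $\cP_3$, and let
$\hhh_1,\hhh_2,\ldots,\hhh_r$ be a basis of the dual code
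$\ker G \subseteq \F_2^n$. Fix $i \in [s]$, and let $\uuu,\vvv,\www$ be the
indicator vectors of three disjoint recovery sets for $\eee_i$. Since
$G\uuu = G\vvv = G\www = \eee_i$, both $\uuu+\vvv$ and $\uuu+\www$ lie in
$\ker G$, say $\uuu+\vvv = \sum_a \alpha_a\hhh_a$ and
$\uuu+\www = \sum_b \beta_b\hhh_b$. By disjointness, their product is $\uuu$.
Hence
\[
\eee_i \ = \ G\bigl((\uuu+\vvv)(\uuu+\www)\bigr)
\ = \ \sum_{a,b} \alpha_a\beta_b\, G(\hhh_a\hhh_b).
\]
The terms with $a=b$ vanish, as $G(\hhh_a\hhh_a) = G\hhh_a = \zero$. So the
$\binom{r}{2}$ vectors $G(\hhh_a\hhh_b)$ with $a<b$ span a space containing
every $\eee_i$, and therefore $\binom{r}{2} \ge s$.
\end{proof}

The remaining conclusions of~\cite{RV} follow from Theorem~\ref{main} by
arguments from~\cite{FVY,RV}, which we recall for completeness. Write
$\rho(s,k)$ for the minimum redundancy of a $k$-server PIR code of dimension
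$s \ge 1$, and $r_s$ for the least positive integer with
$\binom{r_s}{2} \ge s$. Deleting a column destroys at most one of $k$ disjoint
recovery sets. Deleting $k-3$ columns from a matrix with property $\cP_k$ thus
leaves a matrix with property $\cP_3$, necessarily of rank $s$. It follows that
\begin{equation}
\label{allk}
\rho(s,k) \ \ge \ r_s + k - 3 \ > \ \sqrt{2s}
\qquad \text{for all $k \ge 3$.}
\end{equation}

Equality holds in the first inequality of \eqref{allk} for $k=3$ and $k=4$.
Take a simple graph with $r_s$ vertices and with edges numbered
$1,2,\ldots,s$. Form a matrix with a column $\eee_i$ for each edge $i$, and a
column for each vertex, equal to the sum of the $\eee_i$ over the edges at that
vertex. Then $\eee_i$ can be recovered from edge $i$ alone, or from either of
its endpoints together with the other edges at that endpoint. These three sets
are disjoint because the graph is simple. Now append one more column so that
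all the columns sum to $\zero$. The columns outside the three sets sum to
$3\eee_i = \eee_i$ and form a fourth recovery set. Thus $\rho(s,3) = r_s$ and
$\rho(s,4) = r_s+1$.

Finally, our proof relies on the identity $\uuu\uuu = \uuu$, which is special
to $\F_2$, and some restriction on the field is unavoidable. Over a general
field, a recovery set for $\eee_i$ is a set of columns whose span contains
$\eee_i$. Let $\xxx_1,\xxx_2,\ldots,\xxx_7$ be the columns of
\[
\left[\begin{array}{rrrrrrr}
-1 &  1 &  1 &  1 &  1 &  1 &  1\\
 1 & -1 &  1 &  1 &  1 & -1 & -1\\
 1 &  1 & -1 &  1 & -1 &  1 & -1\\
 1 &  1 &  1 & -1 & -1 & -1 &  1
\end{array}\right].
\]
They satisfy
\begin{align*}
2\eee_1 &= \xxx_2+\xxx_5 = \xxx_3+\xxx_6 = \xxx_4+\xxx_7, &
2\eee_2 &= \xxx_1+\xxx_5 = \xxx_3-\xxx_7 = \xxx_4-\xxx_6,\\
2\eee_3 &= \xxx_1+\xxx_6 = \xxx_2-\xxx_7 = \xxx_4-\xxx_5, &
2\eee_4 &= \xxx_1+\xxx_7 = \xxx_2-\xxx_6 = \xxx_3-\xxx_5.
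\end{align*}
In any characteristic other than $2$, this matrix therefore generates a
$3$-server PIR code with $s=4$ and $r=3$, for which $r(r-1) = 6 < 8 = 2s$.
So although the bound has been quoted for all finite fields
(see~\cite[Section 2.2]{BGNY}), it does not hold in that generality when
non-systematic encoders are allowed.

\end{document}
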